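# Limits of Galois representations that come from geometry

Claude

*Autonomous unpublished manuscript*

This paper shows that infinite ramification, obtained as a $p$-adic limit from geometry, is peculiar to number fields among the finitely generated fields of characteristic zero. Ramakrishna [R] constructed, under the GRH, modular representations $\rho_i:G_{\mathbb Q}\to \mathrm{GL}_2(\mathbb Z_p)$ converging to an infinitely ramified one. (Unconditional constructions of this kind are in [KLR].) Diamond's observation at the end of [R] is that only finitely many $\rho_i$ can come from elliptic curves. The construction therefore depends on letting the dimension of the abelian varieties vary. We prove that over $\mathbb Q(t)$, or any larger finitely generated field, this freedom produces no new limits. The reason is that over a complex curve the level cannot be raised indefinitely: the reduction mod $p^m$ bounds the conductor. Our results are confined to $\mathrm{GL}_2(\mathbb Z_p)$, and say nothing about representations that are not limits from geometry.

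Earlier results fix either the ramification or the dimension. Litt [Li] proved finiteness and discreteness on a fixed punctured curve. The bounds on level structures and torsion in [N], [HT], [BT], [Br] and [LY] allow the punctures to move but depend on the dimension of the abelian variety. Here both may vary.

The method is as follows. The representation is the $\mathfrak p$-adic Tate module of an abelian variety $A$ with real multiplication. Let $Y$ be the curve cut out by $A[\mathfrak p^m]$. The Hodge bundle of $A$ is a sum of line bundles $\omega_\tau$. For each $\tau$ we identify $\mathbb C$ with $\bar{\mathbb Q}_p$ so that $\omega_\tau$ becomes the cotangent space of $A[\mathfrak p^\infty]$. The Hodge–Tate period then behaves like a map $Y\to\mathbb P^1$ of degree $\deg\omega_\tau$. Using the Lubin–Tate tower, we find two points of the Berkovich line all of whose preimages have positive genus. These preimages are components of the stable reduction of $Y$, which does not depend on $A$, and this bounds $\deg\omega_\tau$. An area estimate then bounds the number of bad fibres by the average of the $\deg\omega_\tau$.

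Let $p$ be any prime. All representations are continuous. We say $\rho:G_F\to\mathrm{GL}_2(\mathbb Z_p)$ *comes from geometry* if $\rho\otimes\mathbb Q_p$ is a subquotient of a Tate twist of the cohomology of a smooth projective variety over $F$.

THEOREM 1. *There is an integer $m$, depending only on $p$, with the following property. Let $X$ be a smooth projective complex curve and let $\bar\rho:G_{\mathbb C(X)}\to \mathrm{GL}_2(\mathbb Z/p^m)$. There is a constant $B$ such that every lift of $\bar\rho$ to $\mathrm{GL}_2(\mathbb Z_p)$ that comes from geometry is ramified at no more than $B$ points.*

THEOREM 2. *Let $F$ be finitely generated over $\mathbb Q$, and let $K$ be the algebraic closure of $\mathbb Q$ in $F$. Let $\rho_i:G_F\to\mathrm{GL}_2(\mathbb Z_p)$ come from geometry and converge uniformly to $\rho$. Then one of the following holds.*

1. *Over some finite extension of $F$, the representation $\rho$ and almost all $\rho_i$ factor through the Galois group of the number field of constants.*
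2. *For almost all $i$ we have $\rho_i\simeq\rho\otimes\chi_i$ over $\mathbb Q_p$, with $\chi_i$ a character of $G_K$. In particular $\rho$ is finitely ramified.*

On the way we bound $\mathfrak p$-primary torsion independently of the dimension (Corollary 1).

*Deformation theory.* The deformations we need are those of a formal group. See [SW], [BW] and [W] for background.

Throughout, $\Omega$ denotes a complete algebraically closed extension of $\mathbb C_p$. For a $p$-divisible group $G$ over $\mathcal O_\Omega$ put $T^*G=\mathrm{Hom}(G,\mu_{p^\infty})$. The Hodge–Tate map $\alpha:T^*G\to\omega_G$ sends $\varepsilon$ to $\varepsilon^*(dx/x)$. Suppose $G$ has dimension 1 and height 2, and let $\varepsilon=(\varepsilon_1,\varepsilon_2)$ be a basis of $T^*G$. The *period* of $(G,\varepsilon)$ is $(\alpha(\varepsilon_1):\alpha(\varepsilon_2))\in\mathbb P^1(\Omega)$.

The first part of the next theorem is due to Faltings and Fargues (see [Fa] and [PS, §1]). The second is a case of [SW, Theorem B].

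THEOREM A. 1. *For any $G$, the $\mathcal O_\Omega$-span of $\alpha(T^*G)$ contains $p^2\omega_G$.*

2. *The period is a bijection from isomorphism classes of pairs $(G,\varepsilon)$ of dimension 1 and height 2 onto $\mathbb P^1(\Omega)$.*

A point $\xi$ of a Berkovich curve over $\mathbb C_p$ has a completed residue field $\mathcal H(\xi)$, whose residue field we call $\kappa(\xi)$. The point is of *type 2* if $\kappa(\xi)\ne\bar{\mathbb F}_p$. In that case $\kappa(\xi)$ is the function field of a curve, whose genus is the *genus of $\xi$*. On a smooth projective curve $Y$, the points of positive genus correspond to the components of positive genus in any semistable model. There are thus at most $g(Y)$ of them.

Let $G_0$ be the formal group of dimension 1 and height 2 over $\bar{\mathbb F}_p$. Its automorphism group is $\mathcal O_D^\times$, where $D$ is the quaternion division algebra over $\mathbb Q_p$. The Lubin–Tate curve $\mathcal M_n$ is a Berkovich curve over $\mathbb C_p$. Its $\Omega$-points are the triples $(G,\iota,\varepsilon)$, where $\iota$ identifies the special fibre of $G$ with $G_0$ and $\varepsilon$ is a basis of $T^*G/p^n$. Let $\mathcal M_\infty$ be the inverse limit. The group $\mathcal O_D^\times$ acts continuously by changing $\iota$. It acts freely on $\mathcal M_\infty(\Omega)$, since a pair $(G,\varepsilon)$ has no automorphisms.

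We use the following result of Boyarchenko and Weinstein [BW, §3]. For odd $p$ see also [W, §5].

THEOREM B. *Let $x\in\mathcal M_\infty(\mathbb C_p)$ have complex multiplication by the unramified quadratic extension of $\mathbb Q_p$. There are affinoid neighbourhoods $\mathcal Z_1\supset\mathcal Z_2\supset\cdots$ shrinking to $x$, each with reduction a union of copies of the perfection of the curve $v^p+v=u^{p+1}$.*

This curve has genus $p(p-1)/2>0$.

LEMMA 1. *For some $n$ there is a point $y\in\mathcal M_n$ of positive genus whose stabilizer in $\mathcal O_D^\times$ is torsion-free.*

*Proof.* The nontrivial torsion elements of $\mathcal O_D^\times$ form a compact set, and each of them moves $x$. So $x$ has a neighbourhood $U$ disjoint from its translates by all these elements. We may assume $U$ is pulled back from a finite level.

Take $\mathcal Z_j\subset U$, and let $\tilde y\in \mathcal Z_j$ be the point reducing to the generic point of a component. The field $\kappa(\tilde y)$ is the union of the fields $\kappa(y_n)$, where $y_n$ is the image of $\tilde y$ in $\mathcal M_n$. For large $n$, then, $\kappa(y_n)$ contains a function field of positive genus, and $y_n$ has positive genus by Lüroth's theorem. For large $n$ the choice of $U$ also shows that no nontrivial torsion element fixes $y_n$. ∎

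Fix $n$ and $y$. Fix a point $Q\in\mathcal M_\infty(\Omega)$ over $y$, for some $\Omega$. Let $\eta$ be the point of the Berkovich projective line under the period of $Q$.

LEMMA 2. *The point $\eta$ is of type 2. If the period of a pair $(G,\varepsilon)$ lies over $\eta$, there is an $\iota$ such that $(G,\iota,\varepsilon \bmod p^n)$ lies over $y$.*

*Proof.* By Theorem A, $Q$ is defined over the completed algebraic closure of $\mathcal H(\eta)$. This field therefore contains $\mathcal H(y)$, so $\kappa(\eta)\neq\bar{\mathbb F}_p$.

Over a suitable common extension of their fields of definition, $(G,\varepsilon)$ and $Q$ have the same period. Their underlying pairs are then isomorphic. So $G$ is connected, and any choice of $\iota$ differs from that of $Q$ by an element of $\mathcal O_D^\times$. Change $\iota$ by this element. ∎

*Local at $p$ theory.* In this section $Y$ is a smooth projective connected curve over $\bar{\mathbb Q}_p$.

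*Definition.* A *family of level $k$* on $Y$ consists of a semistable abelian variety $A$ over $\bar{\mathbb Q}_p(Y)$, an action on $A$ of the integers of a number field $M$, and a prime $\mathfrak p$ with $M_{\mathfrak p}=\mathbb Q_p$, subject to two conditions:

1. $A[\mathfrak p^\infty]$ has height 2 and $A[\mathfrak p^k]$ is constant.
2. The summand $\omega$ of the Hodge bundle on which $M$ acts through $M\subset\mathbb Q_p$ is a line bundle on $Y$.

Fix such a family and a basis of $\mathrm{Hom}(A[\mathfrak p^k],\mu_{p^k})$. The next fact combines Gabber's lemma [D2, 1.6], semistable reduction for curves, and [FC, I.2.7].

*Fact* 1. There are a finite cover $f:Y'\to Y$ and a semistable model $\mathcal Y'$ of $Y'$ over the integers of a finite extension of $\mathbb Q_p$, such that $A$ and its $\mathcal O_M$-action extend to a semiabelian scheme $\mathcal A$ over $\mathcal Y'$.

Enlarging the base field, we may make $\mathcal Y'$ dominate any given model. We always take the components of special fibres to be smooth and geometrically connected. We also write $\omega$ for the $\mathfrak p$-part of the invariant differentials of $\mathcal A$. The $\mathfrak p$-part $\mathcal G$ of the formal group of $\mathcal A$ has dimension 1, and it has height 1 or 2 at each point of the special fibre.

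Let $\xi$ be a type 2 point of $Y$, and let $\Omega$ be the completed algebraic closure of $\mathcal H(\xi)$. Then $A_\Omega$ has a unique semiabelian model over $\mathcal O_\Omega$, and we get a formal group $\mathcal G_\xi$. Consider
$$\alpha:\mathrm{Hom}(A_\Omega[\mathfrak p^\infty],\mu_{p^\infty})\twoheadrightarrow T^*\mathcal G_\xi\to\omega_{\mathcal G_\xi}.$$
A *period of $\xi$* is a point $(\alpha(\varepsilon_1):\alpha(\varepsilon_2))$, where $\varepsilon$ is a basis of the left-hand group lifting our basis mod $p^k$.

PROPOSITION 1. *Suppose $k\ge n$. If a period of $\xi$ lies over $\eta$, then $\xi$ has positive genus.*

*Proof.* If $\mathcal G_\xi$ had height 1, the period would lie in $\mathbb P^1(\mathbb Q_p)$. So it has height 2. By Lemma 2 there is an $\iota$ for which $P=(\mathcal G_\xi,\iota,\varepsilon\bmod p^n)\in\mathcal M_n(\Omega)$ lies over $y$.

Put $H=\mathcal H(\xi)$. The group $G_H$ acts semilinearly on $\mathcal G_\xi$ and fixes $\varepsilon \bmod p^n$. Its effect on $\iota$ defines a homomorphism $r:G_H\to\mathcal O_D^\times$, and $\sigma P$ is the translate of $P$ by $r(\sigma)$. Since $\sigma P$ also lies over $y$, the image of $r$ stabilizes $y$. It is therefore torsion-free.

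Let $\xi'$ be a point of $Y'$ over $\xi$, and put $H'=\mathcal H(\xi')$. We may assume $\xi'$ corresponds to a component $C'$ of $\mathcal Y'$. Height cannot drop under specialization, so $\mathcal G$ has height 2 at every point of the complete curve $C'$. By Lazard's theorem [La], $\mathrm{Isom}(G_0,\mathcal G|_{C'})$ is an inverse limit of finite étale covers of $C'$. Hence $r|_{G_{H'}}$ is continuous and factors through $\pi_1(C')$.

Let $C$ be the smooth projective curve with function field $\kappa(\xi)$. Let $I\subset G_H$ be the preimage of an inertia subgroup of $G_{\kappa(\xi)}$ at a point of $C$. Then $I\cap G_{H'}$ maps into an inertia subgroup at a point of $C'$, so $r$ kills it. Thus $r(I)$ is finite, and so trivial.

Suppose $C=\mathbb P^1$. Then the groups $I$ topologically generate $G_H$, so $r$ is trivial and $G_H$ fixes $P$. By the Ax–Sen–Tate theorem $P$ is defined over $H$. This embeds $\kappa(y)$ in the rational function field $\kappa(\xi)$, contradicting Lüroth's theorem. ∎

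Next we count the points with a given period. Let $\theta$ be a type 2 point of $\mathbb P^1$. There are independent linear forms $u,v$ with coefficients in $\bar{\mathbb Z}_p$ such that $t\in\mathbb P^1(\Omega)$ lies over $\theta$ exactly when $u(t)/v(t)$ is a unit whose reduction is transcendental over $\bar{\mathbb F}_p$. We say $\theta$ has *depth at most $a$* if $u,v$ can be chosen with determinant dividing $p^a$. The line bundle below is a variant of the modified Hodge bundle of [PS].

LEMMA 3. *Let $\theta$ have depth at most $a$, and let $k\ge a+3$. If one period of $\xi$ lies over $\theta$, then all do. For a suitable $\mathcal Y'$ there is a line bundle $\mathcal L_\theta$ with $p^{a+2}\omega\subset\mathcal L_\theta\subset\omega$, having the following property. If it has nonzero degree on a component $C'$ of the special fibre, then the periods of the point of $Y$ under $C'$ lie over $\theta$.*

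*Proof.* Let $\alpha_u$ and $\alpha_v$ be the values of $u$ and $v$ on $(\alpha(\varepsilon_1),\alpha(\varepsilon_2))$. By Theorem A they span a module containing $p^{a+2}\omega_{\mathcal G_\xi}$. Changing the lift $\varepsilon$ changes them by elements of $p^k\omega_{\mathcal G_\xi}$, and so does not change the reduction of $(\alpha_u:\alpha_v)$. This proves the first statement.

The scheme $\mathcal N=\mathcal A[\mathfrak p^k]$ is quasi-finite and flat over the normal surface $\mathcal Y'$, hence Cohen–Macaulay. We claim that a character $\varepsilon:A[\mathfrak p^k]\to\mu_{p^k}$ extends to $\mathcal N$. It is enough to check this in codimension one, and so over a henselian discrete valuation ring. There $\mathcal N$ is the disjoint union of a finite flat subgroup and a scheme with empty special fibre. The character extends over the subgroup because its Cartier dual is finite. This proves the claim.

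Pulling back $dx/x$, we obtain $\alpha_u$ and $\alpha_v$ as global sections of $\omega/p^k$ on $\mathcal Y'$. Let $\mathcal L_\theta\subset\omega$ be generated by $p^k\omega$ and by local lifts of these sections. After a blow-up in the special fibre and a further change of model, $\mathcal L_\theta$ is invertible. It contains $p^{a+2}\omega$ at the generic points of the special fibre, and hence everywhere by normality.

Thus $p^k\omega\subset p\mathcal L_\theta$. So $\alpha_u$ and $\alpha_v$ are well-defined sections of $\mathcal L_\theta/p$, and they generate it. The degree of $\mathcal L_\theta$ on $C'$ is therefore the degree of the morphism $(\alpha_u:\alpha_v):C'\to\mathbb P^1$. This morphism is nonconstant exactly when the period lies over $\theta$. ∎

Choose $a$ so that $\eta$ has depth at most $a$, and put
$$m=1+\max(n,a+3).$$
For $\gamma\in M_2(\mathbb Z_p)$ of determinant $p^j$, let $\eta_\gamma=\gamma^{-1}\eta$. This point has depth at most $a+j$.

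LEMMA 4. *Suppose $k\geq m-1+j$. Then Lemma 3 applies to $\eta_\gamma$, and a point with period over $\eta_\gamma$ has positive genus.*

*Proof.* The first statement is clear. Let $A'$ be the quotient of $A$ by the common kernel in $A[\mathfrak p^\infty]$ of the two characters $\gamma\varepsilon$. This kernel is a constant subgroup of $A[\mathfrak p^j]$. Then $A'$, with the basis $\gamma\varepsilon$, is a family of level $k-j\ge n$. A period $t$ for $A$ gives the period $\gamma t$ for $A'$. Apply Proposition 1 to $A'$. ∎

PROPOSITION 2. 1. *Let $\mathcal Y$ be a regular semistable model of $Y$ over a $p$-adic field of ramification index $e$, with $N$ nodes in its special fibre. Every family of level $m$ on $Y$ has $\deg\omega\le 2meN$.*

2. *There is a constant $c_p$ such that $p^k\le c_p(1+g(Y))$ whenever $Y$ carries a family of level $k$ with $\deg\omega>0$.*

*Proof.* Let $\eta'=\eta_\gamma$ with $\gamma=\mathrm{diag}(p,1)$. Then $\eta'\ne\eta$, since $\gamma$ changes the radius of every disc. Choose $\mathcal Y'$ mapping to $\mathcal Y$ and carrying both $\mathcal L=\mathcal L_\eta$ and $\mathcal L'=\mathcal L_{\eta'}$. Let $ee'$ be the ramification index of its base field. Each of the two bundles has total degree $\deg f\cdot\deg\omega$ on the special fibre.

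By Lemma 4, the points with period over $\eta$ or $\eta'$ correspond to components of $\mathcal Y$. By Lemma 3 the two sets are disjoint. Let $\Psi$ be the sum of the components with period over $\eta$. Then $f^*\Psi$ has multiplicity $e'$ along each component on which $\mathcal L$ has nonzero degree. It has multiplicity $0$ along each component on which $\mathcal L'$ has nonzero degree. So
$$(\mathcal L-\mathcal L')\cdot f^*\Psi=e'\deg f\,\deg\omega .$$

On the other hand, both bundles lie between $p^m\omega$ and $\omega$. So $\mathcal L=\mathcal L'(\Phi)$ for a vertical divisor $\Phi$ whose multiplicities are at most $mee'$ in absolute value. By the projection formula,
$$\Phi\cdot f^*\Psi\le mee'\deg f\sum_C|C\cdot\Psi|,$$
where $C$ runs over the components of $\mathcal Y$. The last sum is twice the number of nodes at which $\Psi$ meets the rest of the special fibre, so it is at most $2N$. Comparing the two displays gives part 1.

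For part 2 we may assume $k\geq m$. Put $j=k-m+1$. More than $p^j$ sublattices of $\mathbb Z_p^2$ have cyclic quotient of order $p^j$. For each, choose $\gamma$ of determinant $p^j$ whose rows form a basis. The images of the Gauss point under the $\gamma^{-1}$ are distinct vertices of the Bruhat–Tits tree of $\mathrm{PGL}_2(\mathbb Q_p)$. In the invariant metric on type 2 points, $\eta_\gamma$ lies at a fixed distance from the corresponding vertex.

The tree is regular of finite valence, so a bounded number of these $\gamma$ give any one point $\eta_\gamma$. Since $\deg \omega>0$, Lemmas 3 and 4 give a point of positive genus over each $\eta_\gamma$. But $Y$ has at most $g(Y)$ such points. ∎

*Global considerations.* Now let $Y$ be a smooth projective connected complex curve. If $\mathcal O_M$ acts on a semistable abelian variety over $\mathbb C(Y)$, its Hodge bundle is a sum of bundles $\omega_\tau$ indexed by the embeddings $\tau:M\to\mathbb C$. The next lemma is essentially in Corlette and Simpson [CS]. We give the argument in order to keep track of $\mathfrak p$.

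LEMMA 5. *Let $\rho:G_{\mathbb C(Y)}\to\mathrm{GL}_2(\mathbb Z_p)$ come from geometry, have infinite image, and be trivial mod $p^2$. Then $\rho\simeq T_{\mathfrak p}A$ for a semistable abelian variety $A$ with an action of $\mathcal O_M$, where $\dim A=[M:\mathbb Q]$ and $M_{\mathfrak p}=\mathbb Q_p$. Some $\omega_\tau$ is a line bundle of positive degree. If $\rho$ is ramified at some point, we may take $M$ totally real, and then every $\omega_\tau$ is a line bundle.*

*Proof.* On an open subset of $Y$, the representation $\rho$ is a subquotient of the $p$-adic local system attached to a polarized integral variation of Hodge structure. Let $\Gamma$ be the image of the topological fundamental group. By [D1, 4.2], $\det\rho$ has finite order and the connected monodromy group is semisimple. Since $\rho$ is trivial mod $p^2$, its determinant is trivial and its local monodromies are unipotent. So $\Gamma$ is Zariski dense in $\mathrm{SL}_2$.

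The traces of $\Gamma$ are algebraic integers generating a number field $E\subset\mathbb Q_p$. Each complex conjugate of our local system is a constituent of the integral variation, and so underlies a polarized complex variation [D3, 1.13]. It thus takes values in $\mathrm{SU}(2)$ or $\mathrm{SU}(1,1)$, and $E$ is totally real.

The quaternion algebra $E[\Gamma]$ splits over $\mathbb Q_p$. If it splits over $E$, put $M=E$. This happens when $\rho$ is ramified, because $\Gamma$ then contains a nontrivial unipotent element. When $M=E$ no conjugate lies in $\mathrm{SU}(2)$. If the algebra is not split, let $M\subset\mathbb Q_p$ be a totally imaginary quadratic extension of $E$ that splits it. In both cases the inclusion $M\subset \mathbb Q_p$ defines $\mathfrak p$. The group $\Gamma$ acts on $V=M^2$ and preserves an $\mathcal O_M$-lattice $L$, which we choose with $L_{\mathfrak p}\simeq\rho$.

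If $V_\tau$ has signature $(1,1)$, its two Hodge types are adjacent by irreducibility. We normalize them to be $(-1,0)$ and $(0,-1)$. The definite $V_\tau$ come in complex conjugate pairs, and we give one member of each pair the first type and the other the second. This makes $L$ a variation of weight $-1$. It is polarized by $\mathrm{Tr}_{M/\mathbb Q}$ of the invariant alternating or skew-Hermitian form on $V$, scaled to have the right signs. So $L$ is the homology of an abelian scheme $A$ [D1, 4.4.3], which is semistable because the local monodromies are unipotent.

Since $\Gamma$ is infinite and preserves $L$, some $V_\tau$ is indefinite. For such $\tau$, let $\mathrm{Area}_\tau$ be the integral over the curve of the pullback of the hyperbolic area form by the period map. The curvature of the Hodge metric gives (see [Mu])
$$\mathrm{Area}_\tau=4\pi\deg\omega_\tau. \tag{1}$$
The period map is nonconstant because $V_\tau$ is irreducible, so this degree is positive. ∎

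PROPOSITION 3. *Let $\rho$ and $A$ be as in Lemma 5, with $\rho$ trivial mod $p^k$.*

1. *We have $p^k\le c_p(1+g(Y))$.*
2. *If $k\ge m$, every $\omega_\tau$ of rank one has degree at most a constant $B(Y)$ depending only on $Y$ and $p$.*

*Proof.* Choose a model of $Y$ over a finitely generated field $F_0\subset\mathbb C$, and put $F_1=F_0\cap\bar{\mathbb Q}$. For each embedding of $F_1$ in $\bar{\mathbb Q}_p$, fix one extension to $F_0$. This gives finitely many curves $Y_1,\dots,Y_r$ over $\bar{\mathbb Q}_p$, which do not depend on $A$.

Suppose $\omega_\tau$ has rank one. Choose an embedding $\bar{\mathbb Q}\to\bar{\mathbb Q}_p$ whose composite with $\tau$ is the inclusion $M\subset\mathbb Q_p$. It agrees on $F_1$ with one of our embeddings of $F_0$. Since $F_0\bar{\mathbb Q}=F_0\otimes_{F_1}\bar{\mathbb Q}$, the two together embed this countable field in $\bar{\mathbb Q}_p$. Extend the embedding to an isomorphism $\mathbb C\simeq\bar{\mathbb Q}_p$.

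This isomorphism turns $A$ into a family of level $k$ on one of $Y_1,\dots,Y_r$, and turns $\omega_\tau$ into $\omega$. It preserves degrees and genera. Both statements now follow from Proposition 2. ∎

COROLLARY 1. *Let $\rho:G_{\mathbb C(Y)}\to\mathrm{GL}_2(\mathbb Z_p)$ come from geometry and have infinite image. If $\rho\equiv\begin{pmatrix}1&*\\0&1\end{pmatrix} \bmod p^s$, then $p^s\le c'_p(1+g(Y))^2$, where $c'_p$ depends only on $p$.*

*Proof.* A conjugate of $\rho$ by a diagonal matrix is trivial mod $p^{\lfloor s/2\rfloor}$. If $s\geq4$, apply Proposition 3. ∎

For a nonisotrivial abelian variety with real multiplication, and $\mathfrak p$ with completion $\mathbb Q_p$, this bounds the order of a rational $\mathfrak p$-primary torsion point. The bound involves neither the totally real field nor its degree.

*Analytic considerations.* It remains to pass from degrees to bad fibres with a constant that does not grow with the dimension. We use the classical separation of the cusps of a Hilbert modular variety, together with an area estimate in the spirit of [HT] and [BT].

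PROPOSITION 4. *Let $A$ be as in Lemma 5, with $M$ totally real of degree $d$. If $A$ has $b$ bad fibres, then*
$$b\le\frac{4\pi}{d}\sum_\tau\deg\omega_\tau .$$

*Proof.* Let $Y^\circ$ be the complement of the bad points. Fix an identification $\langle\ ,\ \rangle:\bigwedge^2_MV\simeq M$ and put $\mathfrak a=\langle L,L\rangle$. At each point of the universal cover of $Y^\circ$, the plane $V\otimes_\tau\mathbb R$ has a complex structure. Give it the compatible Euclidean norm $|\cdot|_\tau$ whose area form is $\pm\tau\langle\ ,\ \rangle$.

For nonzero $v\in V$, the function $y_\tau=|v|_\tau^{-2}$ is the imaginary part of the $\tau$-th period map, in a coordinate placing $v$ at infinity. So $y_\tau$ is positive and harmonic, and $-\Delta\log y_\tau$ is the density of hyperbolic area. Put $\mathfrak b_v=\{x\in M:xv\in L\}$ and
$$h_v=\Big(\frac{N\mathfrak a}{(N\mathfrak b_v)^2}\prod_\tau y_\tau\Big)^{1/d}.$$
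This depends only on the line $Mv$. It is superharmonic, because the geometric mean is concave.

If $v$ and $v'$ are independent, then $\mathfrak b_v\mathfrak b_{v'}\langle v,v'\rangle\subset\mathfrak a$. Also $|\tau\langle v,v'\rangle|\le|v|_\tau|v'|_\tau$ for each $\tau$. Taking norms gives $h_vh_{v'}\le1$. So at any point at most one line has $h_v>1$.

The function $h=\sup_vh_v$ descends to $Y^\circ$. It is continuous, since the gradients of the $\log h_v$ are locally bounded uniformly in $v$. Where $h>1$ it is locally equal to a single $h_v$, and so is smooth and superharmonic there.

Near a bad point use a local coordinate $e^{2\pi iw}$. The monodromy is $x\mapsto x+\nu\langle v,x\rangle v$ for some $v$ and some $\nu\in M^\times$. It preserves $L$, and $\langle v,L\rangle=\mathfrak a\mathfrak b_v^{-1}$. Hence $\nu\mathfrak a\subset\mathfrak b_v^2$. Moreover $y_\tau-|\tau\nu|\,\mathrm{Im}\,w$ extends harmonically over the bad point. So as $\mathrm{Im}\,w\to\infty$,
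$$h=c\,\mathrm{Im}\,w+O(1),\qquad \frac{\partial h}{\partial\,\mathrm{Im}\,w}\to c,\qquad c^d=\frac{|N\nu|\,N\mathfrak a}{(N\mathfrak b_v)^2}\ge1 .$$

Let $s>1$ be a regular value of $h$. Apply Green's formula on $\{h\ge s\}$ with small discs about the bad points removed, and let the discs shrink. Since $\Delta h\le0$, we get $\int_{h=s}|\nabla h|\ge b$. Now apply the formula to $\log h$. The small circles contribute nothing in the limit, so
$$\frac1d\sum_\tau\mathrm{Area}_\tau\ \ge\int_{h\ge s}-\Delta\log h=\frac1s\int_{h=s}|\nabla h|\ \ge\ \frac bs .$$
Let $s\to1$ and use (1). ∎

We can now prove the first theorem.

THEOREM 1. *Let $X$ be a smooth projective complex curve and let $\bar\rho:G_{\mathbb C(X)}\to \mathrm{GL}_2(\mathbb Z/p^m)$. The lifts of $\bar\rho$ to $\mathrm{GL}_2(\mathbb Z_p)$ that come from geometry are ramified at a bounded number of points.*

*Proof.* Let $Y\to X$ be the cover cut out by $\bar\rho$, and let $\rho$ be such a lift. A point where $\rho$ ramifies is either a branch point of this cover or lies under a point where $\rho|_{G_{\mathbb C(Y)}}$ ramifies. Suppose there is a point of the second kind. Its local monodromy is unipotent and nontrivial, so Lemma 5 applies with $M$ totally real. By Propositions 3 and 4 there are at most $4\pi B(Y)$ such points. ∎

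*Passing to the limit.* Let $U$ be a smooth geometrically connected curve over a finitely generated field $K'$ of characteristic zero. We recall theorems of Cadoret and Tamagawa [CT] and of Litt [Li].

THEOREM C. *Let $\rho:\pi_1(U)\to\mathrm{GL}_2(\mathbb Z_p)$ have image $\Pi$. Suppose every open subgroup of $\rho(\pi_1(U_{\bar K'}))$ has finite abelianization, and fix $B$. Then, apart from finitely many closed points, the images of the decomposition groups at closed points of degree at most $B$ have bounded index in $\Pi$.*

THEOREM D. *Up to isomorphism, only finitely many semisimple representations $\pi_1(U_{\bar K'})\to\mathrm{GL}_2(\mathbb Q_p)$ extend to $\pi_1(U)$.*

THEOREM 2. *Let $F$ be finitely generated over $\mathbb Q$ with field of constants $K$. Let $\rho_i:G_F\to\mathrm{GL}_2(\mathbb Z_p)$ come from geometry and converge uniformly to $\rho$. Either $\rho$ and almost all $\rho_i$ come from the field of constants after one finite extension of $F$, or almost all $\rho_i$ are twists of $\rho$ by characters of $G_K$.*

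*Proof.* Put $\Delta=G_{F\bar{\mathbb Q}}$. We claim that one of the following holds:

(a) $\rho_i(\Delta)$ is finite for almost all $i$;

(b) $\rho|_\Delta$ is absolutely irreducible, and $\rho_i|_\Delta\simeq\rho|_\Delta$ over $\mathbb Q_p$ for almost all $i$.

The claim implies the theorem. In case (a), finite subgroups of $\mathrm{GL}_2(\mathbb Z_p)$ inject mod $p^2$, so we may take the extension cut out by $\rho \bmod p^2$. In case (b), $\chi_i$ is the character by which $G_K$ acts on the line $\mathrm{Hom}_\Delta(\rho,\rho_i)\otimes\mathbb Q_p$. Characters $G_K\to\mathbb Z_p^\times$ are finitely ramified, and hence so is $\rho$.

The claim is trivial if $F=K$. Otherwise write $F$ as the function field of a smooth projective variety over $K$. Let $X$ be its generic linear curve section, which is defined over a finitely generated field $K'$. Bertini's theorem, applied to each finite cover, shows that $G_{\bar K'(X)}\to\Delta$ is surjective. So we may replace $G_F$ by $G_{K'(X)}$ and $\Delta$ by $G_{\bar K'(X)}$. Embed $K'$ in $\mathbb C$.

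We have $\rho_i\equiv\rho\bmod p^{k_i}$ with $k_i\to\infty$, and we may assume $k_i\ge m$ for all $i$. By Theorem 1, each $\rho_i$ ramifies at no more than $B$ points of $X(\bar K')$. A point where $\rho$ ramifies is ramified for almost all $\rho_i$. So $\rho$ factors through $\pi_1(U)$ for some nonempty open $U\subset X$.

Suppose first that the identity component of the Zariski closure of $\rho(\Delta)$ is solvable. Pass to a finite cover $Y$, over a finite extension of $K'$, on which this closure is connected. The semisimplification of $\rho|_\Delta$ is then a sum of two characters, permuted by the Galois group of the base field. They have finite order by the theorem of Katz and Lang [KL], and so are trivial by connectedness. Thus in a suitable basis $\rho_i|_\Delta\equiv\begin{pmatrix}1&*\\0&1\end{pmatrix}\bmod p^{k_i}$ on the fixed curve $Y$. Corollary 1 gives (a).

Otherwise $\rho(\Delta)$ contains an open subgroup of $\mathrm{SL}_2(\mathbb Z_p)$. It has finite determinant, because every $\rho_i(\Delta)$ does. So Theorem C applies to $\rho$.

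Let $x$ be a closed point of $U$ at which $\rho_i$ ramifies. Its degree is at most $B$. The image of inertia at $x$ under $\rho_i$ is quasi-unipotent and trivial mod $p^2$, hence unipotent. So the decomposition group at $x$ preserves a line. Under $\rho$, this decomposition group therefore fixes a point of $\mathbb P^1(\mathbb Z/p^{k_i})$.

The smallest orbit of $\Pi$ on $\mathbb P^1(\mathbb Z/p^{k_i})$ has size tending to infinity with $i$. So for large $i$, the point $x$ is one of the finitely many exceptions in Theorem C. Remove these from $U$. Then almost all $\rho_i$ factor through $\pi_1(U)$.

By Theorem D the characters $\mathrm{tr}\,\rho_i|_\Delta$ now lie in a finite set. They converge to $\mathrm{tr}\,\rho|_\Delta$, so almost all of them equal it. This is (b). ∎

*Remark.* One cannot always take $m=1$. For $p\le5$ the modular curve $X(p)$ has genus zero, so there are elliptic curves over $\mathbb C(t)$ with constant $p$-torsion and arbitrarily many bad fibres. We have not computed the least $m$.

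Two questions remain. The hypothesis $M_{\mathfrak p}=\mathbb Q_p$ makes the formal group one-dimensional, so that a curve must meet the points supplied by Theorem B. We do not know whether Theorem 1 holds with larger coefficient rings or in higher rank. Nor do we know whether a representation of $G_{\mathbb Q(t)}$ whose geometric image contains an open subgroup of $\mathrm{SL}_2(\mathbb Z_p)$ can be infinitely ramified at all. By Theorem 2, such a representation would have a reduction modulo some $p^k$ with no lift to $\mathrm{GL}_2(\mathbb Z_p)$ that comes from geometry.
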